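\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\title{The fourth moment inequality for Markov chaos\\ as the integral of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ledoux proved that, under a condition on the spectrum, a chaos eigenfunction of a
Markov operator satisfies an inequality which yields the fourth moment theorem.
Azmoodeh, Campese and Poly shortened the proof and dispensed with the condition by
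expanding the square of the eigenfunction along the eigenspaces. We give a proof
with no expansion. One polynomial division shows that the two sides of the
inequality differ by the integral of the square of an explicit combination of
iterated gradients. Ledoux's fundamental identity, and his spectral condition for
the integers, follow in a few lines from the same calculus.
\end{abstract}

\section{Introduction}

The fourth moment theorem of Nualart and Peccati \cite{NuP} states that a
normalized sequence in a fixed Wiener chaos is asymptotically Gaussian exactly
when its fourth moments tend to $3$. After the works of Nualart and Ortiz-Latorre
\cite{NOL} and of Nourdin and Peccati \cite{NoP}, its proof is usually divided into
two parts. To fix ideas, let $F$ be a multilinear homogeneous polynomial of degree
$k$ on $\R^N$, of variance $1$ under the standard Gaussian measure $\gamma$.
Stein's method bounds the distance from the law of $F$ to the normal law by a
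multiple of $\Var_\gamma(|\nabla F|^2)^{1/2}$. It then remains to show that
\begin{equation}\label{gauss}
\Var_\gamma\big(|\nabla F|^2\big)\le k^2\Big(\frac13\int_{\R^N}F^4\,d\gamma-1\Big).
\end{equation}
This note is about the second part, in the general form given to it by Ledoux
\cite{Le}.

The framework is a probability space $(E,\mathcal F,\mu)$ with a Markov operator
$\LL$ which is symmetric with respect to $\mu$. Thus $\LL1=0$ and
$\int_E f\,\LL g\,d\mu=\int_E g\,\LL f\,d\mu$. The carr\'e du champ is
\[
\Gamma(f,g)=\tfrac12\big[\LL(fg)-f\,\LL g-g\,\LL f\big],\qquad \Gamma(f)=\Gamma(f,f),
\]
and $\int_E\Gamma(f,g)\,d\mu=-\int_E f\,\LL g\,d\mu$. One calls $\LL$ a diffusion
if the chain rule $\Gamma(\varphi(f),g)=\varphi'(f)\Gamma(f,g)$ holds for smooth
$\varphi$; see \cite{BGL}. The Gaussian example is $\LL=\Delta-x\cdot\nabla$, for
which $\Gamma(f)=|\nabla f|^2$.

Assuming that the spectrum of $-\LL$ is a sequence of eigenvalues
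$S=\{0=\lambda_0<\lambda_1<\cdots\}$, Ledoux singles out the eigenfunctions whose
iterated gradients satisfy a certain linear relation, and calls them chaos. His
main result is that a chaos $F$ with eigenvalue $\lambda_k$ satisfies
\begin{equation}\label{main}
\int_E\Gamma(F)^2\,d\mu\le\lambda_k\int_E F^2\,\Gamma(F)\,d\mu,
\end{equation}
which in the Gaussian example is \eqref{gauss}. He reaches it through an identity
with a remainder \cite[Theorem 6]{Le}, a condition on $S$ which fixes the sign of
the remainder \cite[Corollary 7]{Le}, and a verification of this condition for
$S=\N$ \cite[Theorem 8]{Le}.

The simplest earlier proof known to us, and the closest to ours, is that of
Azmoodeh, Campese and Poly \cite[Theorems 2.1 and 3.2]{ACP}. They observed that
the chaos relation is a polynomial equation in $\LL$ satisfied by $F^2$, and that
no condition on $S$ is needed. Their proof decomposes $F^2$ along the eigenspaces
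of $\LL$, uses orthogonality to turn the deficit in \eqref{main} into a sum over
eigenvalues, and checks the sign of each term. This method is expounded in
\cite{CP,APY}, and underlies later work on other limit laws \cite{BCLT} and on
discrete spaces \cite{DP,Z}.

We keep the first observation of \cite{ACP} and do without the decomposition. Set
$\MM=\frac12\LL+\lambda_k$. The deficit in \eqref{main} is
$\int_EF^2\,\MM(\lambda_k-\MM)F^2\,d\mu$, and the chaos relation says that
$\prod_{i=0}^k(\MM-\lambda_i)$ annihilates $F^2$. Modulo
$\prod_{i=0}^k(X-\lambda_i)$, the polynomial $X(\lambda_k-X)$ is a square $P^2$,
because it is nonnegative at the roots. By symmetry the deficit is therefore
$\int_E(P(\MM)F^2)^2\,d\mu$. This is the whole argument. It involves no
eigenfunction other than $F$, no projection or orthogonality relation, and neither
the sign of $\LL$ nor the fact that $S$ is its spectrum.

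Inequality \eqref{main} is thus not new, even for arbitrary $S$, and the proof in
\cite{ACP} is already short. The gain over that proof lies in the removal of its
spectral step, and in a formula for the deficit in terms of iterated gradients
alone. The two are consistent: expanding our square along the eigenspaces gives
back their sum. The algebraic device is classical. It is the way one writes the
square root of a nonnegative matrix as a polynomial in that matrix
\cite[Theorem 7.2.6]{HJ}, and the one-variable case of the sum-of-squares
representation of polynomials nonnegative on a finite set \cite{Pa}. We have not
seen it applied to this problem. We also give short proofs of Theorems 6 and 8 of
\cite{Le}, so that all three of Ledoux's main statements are recovered.

Section \ref{sec:grad} recalls the iterated gradients. The results are stated in
Section \ref{sec:chaos}, illustrated in low order in Section \ref{sec:low}, and
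proved in Section \ref{sec:proofs}. Section \ref{sec:gamma} treats gamma
approximation.

As in \cite{Le}, functions are taken in an algebra $\mathcal A\subset L^2(\mu)$
which contains the constants, is stable under $\LL$, and on which the preceding
formulas hold. Equalities between functions are understood $\mu$-almost
everywhere. Apart from the statements on diffusions, the proofs need only that $F$
and $F^2$ lie in an $\LL$-stable subspace of the $L^2(\mu)$-domain of $\LL$.

\section{Iterated gradients}\label{sec:grad}

The iterated gradients are the bilinear maps defined by $\Gamma_0(f,g)=fg$ and
\[
\Gamma_{m+1}(f,g)=\tfrac12\big[\LL\Gamma_m(f,g)-\Gamma_m(f,\LL g)-\Gamma_m(g,\LL f)\big],
\qquad m\ge0.
\]
Fix $F$ with $-\LL F=\lambda F$. We write $\Gamma_m=\Gamma_m(F,F)$ and
$\Gamma=\Gamma_1$, and set
\[
\MM=\tfrac12\LL+\lambda,
\]
a symmetric operator. For a real polynomial $U=\sum_m u_mX^m$, let
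$U(\Gamma)=\sum_m u_m\Gamma_m$. The next lemma rephrases \cite[Lemma 3]{Le}.

\begin{lemma}\label{lem}
For all real polynomials $U$ and $V$,
\[
U(\Gamma)=U(\MM)F^2\qquad\text{and}\qquad
\int_E U(\Gamma)\,V(\Gamma)\,d\mu=\int_E F^2\,(UV)(\MM)F^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Since $\LL F=-\lambda F$, the recursion reads $\Gamma_{m+1}=\MM\Gamma_m$, with
$\Gamma_0=F^2$. This gives the first formula. The second is the symmetry of
$U(\MM)$.
\end{proof}

\section{Chaos of a Markov operator}\label{sec:chaos}

Fix $k\ge1$ and numbers $0=\lambda_0<\lambda_1<\dots<\lambda_k$. In \cite{Le}
these are the first $k+1$ points of the spectrum $S$, but here they may be
arbitrary. From now on $\lambda=\lambda_k$ and
\[
Q(X)=\prod_{i=0}^k(X-\lambda_i).
\]

\begin{definition}[{\cite[Definition 5]{Le}}]
A function $F$ is a \emph{$k$-chaos} if $-\LL F=\lambda_kF$ and $Q(\Gamma)=0$.
\end{definition}

The polynomial $F$ of the Introduction is a $k$-chaos with $\lambda_i=i$. Indeed
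$\LL F=-kF$, the polynomial $F^2$ is even of degree $2k$, and $\LL+2j$ maps even
polynomials of degree at most $2j$ to even polynomials of degree at most $2j-2$
(to $0$ if $j=0$). Hence $Q(\MM)F^2=2^{-k-1}\prod_{j=0}^k(\LL+2j)F^2=0$. Further
examples are discussed in \cite[Section 4]{Le}.

Let $P$ be the real polynomial of degree at most $k$ such that
\begin{equation}\label{P}
P(\lambda_i)=\sqrt{\lambda_i(\lambda_k-\lambda_i)},\qquad 0\le i\le k.
\end{equation}
It exists by Lagrange interpolation, and does not depend on $F$.

\begin{theorem}\label{thm:square}
Every $k$-chaos $F$ satisfies
\begin{equation}\label{square}
\lambda_k\int_EF^2\,\Gamma\,d\mu-\int_E\Gamma^2\,d\mu=\int_EP(\Gamma)^2\,d\mu .
\end{equation}
\end{theorem}

The conclusions of \cite[Corollary 7]{Le} follow, with no spectral condition.

\begin{corollary}\label{cor}
Every $k$-chaos $F$ satisfies \eqref{main}. If $\int_EF^2\,d\mu=1$, then
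\begin{equation}\label{var}
\Var_\mu(\Gamma)\le\lambda_k\Big(\int_EF^2\,\Gamma\,d\mu-\lambda_k\Big).
\end{equation}
If moreover $\LL$ is a diffusion, then
\begin{equation}\label{fourth}
\Var_\mu(\Gamma)\le\lambda_k^2\Big(\frac13\int_EF^4\,d\mu-1\Big).
\end{equation}
\end{corollary}

The two remaining statements are Theorems 6 and 8 of \cite{Le}. They are no longer
needed for the corollary, and we prove them to recover Ledoux's results in full.
Put $\pi_j=\lambda_1\cdots\lambda_j$, with $\pi_0=1$, and define polynomials $R$
and $T$ by
\begin{equation}\label{RT}
Q(X)=(-1)^k\pi_kX+X^2R(X),\qquad T(X)=R(X+\lambda_k)-R(\lambda_k).
\end{equation}
This makes sense because $Q(0)=0$ and $Q'(0)=(-1)^k\pi_k$. In \cite{Le}, the
polynomials $Q$, $R$, $T$ carry the index $k+1$.

\begin{theorem}\label{thm:identity}
Every $k$-chaos $F$ satisfies
\[
\pi_{k-1}\int_E\Gamma^2\,d\mu=\pi_k\int_EF^2\,\Gamma\,d\mu
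+(-1)^k\int_E\Gamma\;T\big(\tfrac12\LL\big)\Gamma\,d\mu .
\]
\end{theorem}

\begin{theorem}\label{thm:integers}
If $\lambda_i=i$ for $0\le i\le k$, then $(-1)^kT(t)\le0$ for every real $t\le0$.
In particular the spectral condition of \cite{Le}, namely
$(-1)^kT(-\lambda_n/2)\le0$ for all $n\in\N$, holds when $S=\N$.
\end{theorem}

\section{Chaos of low order}\label{sec:low}

The square in \eqref{square} is easy to write down for small $k$. For $k=1$ we
have $P=0$, so \eqref{main} is an equality. For $k=2$,
\[
P(X)=\frac{X(\lambda_2-X)}{\sqrt{\lambda_1(\lambda_2-\lambda_1)}} .
\]
Since $\MM(\lambda_k-\MM)F^2=-\frac12\LL\Gamma$, the identity becomes
\[
\lambda_2\int_EF^2\,\Gamma\,d\mu-\int_E\Gamma^2\,d\mu
=\frac1{4\lambda_1(\lambda_2-\lambda_1)}\int_E(\LL\Gamma)^2\,d\mu .
\]
For $F=x^2-1$ on the Gaussian line, where $\Gamma=4x^2$, this is $80-48=128/4$.
For $k=3$ and $\lambda_i=i$, we have $P(X)=X(3-X)/\sqrt2$, and the deficit equals
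$\frac18\int_E(\LL\Gamma)^2\,d\mu$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By \eqref{P}, the polynomial $X(\lambda-X)-P(X)^2$ vanishes at the distinct points
$\lambda_0,\dots,\lambda_k$, so it is a multiple of $Q$. As
$Q(\MM)F^2=Q(\Gamma)=0$, we get $\MM(\lambda-\MM)F^2=P(\MM)^2F^2$. By Lemma
\ref{lem},
\[
\lambda\int_EF^2\,\Gamma\,d\mu-\int_E\Gamma^2\,d\mu
=\int_EF^2\,\MM(\lambda-\MM)F^2\,d\mu
=\int_EF^2\,P(\MM)^2F^2\,d\mu
=\int_EP(\Gamma)^2\,d\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The right-hand side of \eqref{square} is nonnegative, which is \eqref{main}. If
$F$ is normalized, then $\int_E\Gamma\,d\mu=-\int_EF\,\LL F\,d\mu=\lambda$, and
subtracting $\lambda^2$ gives \eqref{var}. For a diffusion,
$\lambda\int_EF^4\,d\mu=\int_E\Gamma(F^3,F)\,d\mu=3\int_EF^2\,\Gamma\,d\mu$, which
turns \eqref{var} into \eqref{fourth}.
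\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Taking $X=\lambda$ in the first formula of \eqref{RT} gives
$R(\lambda)=-(-1)^k\pi_{k-1}$. Hence
\begin{equation}\label{poly}
(-1)^kX^2\,T(X-\lambda)=(-1)^kQ(X)-\pi_kX+\pi_{k-1}X^2 .
\end{equation}
Substitute $\MM$ for $X$, apply both sides to $F^2$, and integrate against $F^2$.
Since $\MM-\lambda=\frac12\LL$, Lemma \ref{lem} yields
\begin{equation}\label{general}
(-1)^k\int_E\Gamma\;T\big(\tfrac12\LL\big)\Gamma\,d\mu
=(-1)^k\int_EF^2\,Q(\Gamma)\,d\mu-\pi_k\int_EF^2\,\Gamma\,d\mu
+\pi_{k-1}\int_E\Gamma^2\,d\mu ,
\end{equation}
and $Q(\Gamma)=0$ for a chaos.
\end{proof}

Identity \eqref{general} holds for every eigenfunction with eigenvalue
$\lambda_k$. It therefore also contains a one-sided variant noted in \cite{Le} for
even $k$. If $S$ is the spectrum and satisfies the spectral condition, the
left-hand side is nonpositive by the spectral theorem, and
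$(-1)^kQ(\Gamma)\ge0$ suffices for \eqref{main}.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Let $W(x)=\prod_{i=1}^{k-1}(1-x/i)$. Then
$(-1)^kQ(x)=(k-1)!\,x(k-x)W(x)$, and \eqref{poly} reads
\[
(-1)^kx^2\,T(x-k)=(k-1)!\;x(k-x)\big(W(x)-1\big).
\]
By continuity of $T$, it is enough to show that the right-hand side is nonpositive
for $x\le k$. For $x<0$ this holds because $W(x)\ge1$. For $0\le x\le k$, choose
$j\in\{0,\dots,k-1\}$ with $j\le x\le j+1$. Then $|i-x|\le j+1-i$ for $i\le j$,
and $|i-x|\le i-j$ for $i>j$, so that
\[
|W(x)|\le\frac{j!\,(k-1-j)!}{(k-1)!}\le1 .\qedhere
\]
\end{proof}

\section{Approximation by gamma distributions}\label{sec:gamma}

The proof of Theorem \ref{thm:square} is not tied to the function $F^2$ or to the
points $\lambda_i$. Suppose that $\prod_{a\in Z}(\MM-a)f=0$ for a finite set
$Z\subset[0,\lambda]$, and let $P_Z$ be a real polynomial equal to
$\sqrt{a(\lambda-a)}$ at each $a\in Z$. Then $X(\lambda-X)-P_Z^2$ is a multiple of
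$\prod_{a\in Z}(X-a)$, and as before
\begin{equation}\label{Z}
\lambda\int_Ef\,\MM f\,d\mu-\int_E(\MM f)^2\,d\mu=\int_E\big(P_Z(\MM)f\big)^2\,d\mu\ge0 .
\end{equation}
For instance, the wider notion of chaos of \cite{ACP} amounts to
$\prod_{n=0}^{2k}(\LL+\lambda_n)F^2=0$. Under their assumption
$\lambda_{2k}\le2\lambda_k$, the choice $f=F^2$ and
$Z=\{\lambda_k-\lambda_n/2:0\le n\le2k\}$ gives \eqref{main} for that class too.

Another choice of $f$ controls $\Var_\mu(\Gamma-\lambda_kF)$, the quantity which
governs gamma approximation in Stein's method. The following bound appears in
\cite[Section 7]{Le} for $S=\N$ and even $k$, and in \cite{ACP} for diffusions.

\begin{proposition}
If $F$ is a $k$-chaos with $\int_EF^2\,d\mu=p$, then
\[
\frac1{\lambda_k}\Var_\mu(\Gamma-\lambda_kF)
\le\int_EF^2\,\Gamma\,d\mu-4\int_EF\,\Gamma\,d\mu+\lambda_k(2p-p^2).
\]
\end{proposition}

\begin{proof}
Since $\MM F=\frac\lambda2F$, formula \eqref{Z} applies to $f=F^2-2F$ with
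$Z=\{\lambda_0,\dots,\lambda_k\}\cup\{\lambda/2\}$. Here $\MM f=\Gamma-\lambda F$
has mean $\lambda p$, and by symmetry
\[
\int_Ef\,\MM f\,d\mu=\int_EF^2\,\Gamma\,d\mu-4\int_EF\,\Gamma\,d\mu+2\lambda p .
\]
Subtracting $\lambda^2p^2$ from both sides of
$\int_E(\MM f)^2\,d\mu\le\lambda\int_Ef\,\MM f\,d\mu$ gives the result.
\end{proof}

\end{document}
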